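\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Classification of all ideals in $\U(\mathfrak{sl}(\infty))$, $\U(\mathfrak o(\infty))$, $\U(\mathfrak{sp}(\infty))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every two-sided ideal of $\U(\mathfrak{sl}(\infty))$ and of $\U(\mathfrak o(\infty))$ is integrable, and that every two-sided ideal of $\U(\mathfrak{sp}(\infty))$ is semiintegrable. This was previously known for primitive ideals. It follows that each ideal of these three algebras is idempotent, has a single generator, and is a finite intersection of primitive ideals. The lattices of ideals are countable, distributive and noetherian. We also prove an analogue of Duflo's theorem for $\mathfrak{sp}(\infty)$. These results settle a conjecture and four problems of Penkov and Petukhov.
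\end{abstract}
\maketitle

\section{Introduction and outline of results}

In this paper we determine all two-sided ideals in the enveloping algebra $\U(\g(\infty))$, where $\g(\infty)$ is one of the finitary Lie algebras $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$.

The best understood ideals are the \emph{integrable} ones, that is, the annihilators of integrable modules. I.~Penkov and A.~Petukhov~\cite{PP1,PP} described them, building on A.~Zhilinskii's classification of coherent local systems~\cite{Zh}. In~\cite{PP} they found which simple highest weight modules have nonzero annihilator, and showed that for $\mathfrak{sl}(\infty)$ and $\mathfrak o(\infty)$ these annihilators are integrable. They also identified the lattice of ideals of $\U(\mathfrak o(\infty))$ with that of $\U(\mathfrak{sp}(\infty))$; the images of integrable ideals are called \emph{semiintegrable}. They conjectured that $\U(\g(\infty))$ has only countably many ideals, and asked

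a) whether every ideal of $\U(\mathfrak{sl}(\infty))$ and $\U(\mathfrak o(\infty))$ is integrable,

b) whether ideals satisfy the ascending chain condition,

c) whether primitive ideals are annihilators of simple highest weight modules,

d) whether ideals are idempotent.

Later work dealt with primitive ideals. Penkov and Petukhov~\cite{PP3} proved that, over an uncountable field, every intersection of primitive ideals of $\U(\mathfrak{sl}(\infty))$ is integrable. A.~Fadeev~\cite{F} classified the primitive ideals of $\U(\mathfrak o(\infty))$ and $\U(\mathfrak{sp}(\infty))$ over $\mathbb C$. For these fields, this answers c) for $\mathfrak{sl}(\infty)$ and $\mathfrak o(\infty)$. These arguments pass through the primitive ideals of finite-dimensional subalgebras, so they do not distinguish an ideal from its radical. As far as we know, a), b), d) and the conjecture have remained open.

We prove the conjecture and answer all four questions affirmatively, over any algebraically closed field of characteristic $0$. The main point is that $\U(\g(\infty))$ has no nonradical ideals.

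The results are stated in Section~\ref{Smain}. In Section~\ref{SHC} we attach to an ideal the scheme of highest weights that it allows, and prove branching rules for infinitesimal deformations of highest weights. In Section~\ref{Sred} we show that, in large rank, this scheme is determined near its dominant points by the finite-dimensional modules that the ideal annihilates. In Section~\ref{Ssep} we show that the scheme near those points determines the ideal. The two statements are combined in Section~\ref{Sproofs}. Section~\ref{Ssp} treats highest weight modules of $\mathfrak{sp}(\infty)$.

The idea of restricting a highest weight to subsets of its coordinates, and Lemma~\ref{Lallowed}a), come from~\cite{PP2} and~\cite[Subsection 6.2]{PP}. Formula~(\ref{Eswap}) is a deformed version of one of the admissible interchanges used in~\cite{PP4}. Our main outside tools are the stabilization theorem for chains of polynomial ideals~\cite{Co,HS} and the results of Bernstein, Gelfand and Kostant on tensor products~\cite{BG,K}.

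\section{Main results}\label{Smain}

The ground field $\F$ is algebraically closed of characteristic $0$, and all ideals are two-sided. A \emph{locally simple} Lie algebra is an infinite-dimensional union $\g(\infty)=\bigcup_n\g(n)$ of a chain of finite-dimensional simple Lie algebras. We write $U=\U(\g(\infty))$, $U_n=\U(\g(n))$, and $I_n=I\cap U_n$ for an ideal $I\subset U$. The center of $U_n$ is $Z_n$. A module is \emph{integrable} if, for each $n$, it is a sum of finite-dimensional $\g(n)$-modules.

As in~\cite[Section 4]{PP}, ${\bf\Lambda}^\cdot$ and ${\bf S}^\cdot$ are the exterior and symmetric algebras of the natural module. The simple tensor modules attached to a Young diagram $Y$ are $V^Y$ and $V^Y_*$. Further, $\operatorname{Spin}$ is a spinor module and $\SW$ is a Shale--Weil module. Consider the modules
\begin{equation}\label{Elist}
\begin{array}{ll}
V^{Y}\otimes({\bf\Lambda}^\cdot)^{\otimes v}\otimes({\bf S}^\cdot)^{\otimes w}\otimes V_*^{Y'}&\mbox{for }\mathfrak{sl}(\infty),\\
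V^{Y}\otimes({\bf\Lambda}^\cdot)^{\otimes v}\otimes({\bf S}^\cdot)^{\otimes w}\otimes\operatorname{Spin}^{\otimes\eta}&\mbox{for }\mathfrak o(\infty),\\
V^{Y}\otimes({\bf\Lambda}^\cdot)^{\otimes v}\otimes({\bf S}^\cdot)^{\otimes w}\otimes\SW^{\otimes\eta}&\mbox{for }\mathfrak{sp}(\infty),
\end{array}
\end{equation}
where $Y,Y'$ are Young diagrams, $v,w\in\Z_{\ge0}$ and $\eta\in\{0,1\}$.

\begin{theorem}\label{T1}
Let $\g(\infty)$ be a locally simple Lie algebra. If $\g(\infty)\not\cong\mathfrak{sp}(\infty)$, then every ideal of $\U(\g(\infty))$ is integrable. Every ideal of $\U(\mathfrak{sp}(\infty))$ is semiintegrable.
\end{theorem}

\begin{theorem}\label{T2}
Let $\g(\infty)=\mathfrak{sl}(\infty),\mathfrak o(\infty),\mathfrak{sp}(\infty)$.

a) $IJ=I\cap J$ for all ideals $I,J\subset U$. In particular, $I^2=I$ and the lattice of ideals is distributive.

b) Ideals satisfy the ascending chain condition, and each ideal is generated by one element.

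c) Each proper ideal is, in a unique way, an irredundant intersection of finitely many prime ideals. The nonzero prime ideals are the annihilators of the modules~(\ref{Elist}). Hence $U$ has countably many ideals.

d) Each prime ideal is the annihilator of a simple highest weight module.
\end{theorem}

\begin{remark}\rm
The exception in Theorem~\ref{T1} is necessary, since $\Ann\SW$ is not integrable~\cite{PP}. The theorems also fail for $\mathfrak{gl}(\infty)$, whose enveloping algebra maps onto a polynomial ring by means of the trace.
\end{remark}

The following known results are used only in Sections~\ref{Sproofs} and~\ref{Ssp}.

(P1) If $\g(\infty)$ is none of the three finitary Lie algebras and $I\ne0$, then all $U_n/I_n$ are finite dimensional~\cite[Theorem 3.1]{PP}.

(P2) For $\mathfrak{sl}(\infty)$ and $\mathfrak o(\infty)$, the nonzero prime integrable ideals are the annihilators of the modules~(\ref{Elist}), and each of them is the annihilator of a simple highest weight module. The zero ideal is such an annihilator for all three finitary algebras~\cite[Proposition 4.8, Theorems 5.3, 5.4]{PP}.

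(P3) An equivalence of tensor categories due to V.~Serganova~\cite{S} identifies $\U(\mathfrak o(\infty))$ and $\U(\mathfrak{sp}(\infty))$ as algebra objects. It therefore induces an isomorphism of the lattices of ideals which respects products. This isomorphism takes the set of annihilators of the modules in the second line of~(\ref{Elist}) to the corresponding set for the third line~\cite[Subsection 4.3 and Appendix B]{PP}.

\section{Harish-Chandra images of ideals}\label{SHC}

In Sections~\ref{SHC}--\ref{Ssep} either $\g(n)=\mathfrak{sl}(n)$ (the $A$-case) or $\g(n)=\mathfrak o(2n)$ (the $D$-case), with $n\ge3$. The positive roots are $\varepsilon_i-\varepsilon_j$ for $i<j$, together with $\varepsilon_i+\varepsilon_j$ in the $D$-case. Weights are written as $n$-tuples; in the $A$-case, adding a constant tuple does not change the weight. A tuple $\mu$ is \emph{dominant} if all $\mu_i-\mu_{i+1}\in\Z_{\ge0}$ and, in the $D$-case, also $\mu_{n-1}+\mu_n\in\Z_{\ge0}$. A \emph{block} of a tuple is a string of consecutive equal entries.

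We put $[n]=\{1,\dots,n\}$. For $S\subset[n]$, we let $\g(S)\cong\g(|S|)$ be the subalgebra whose roots involve only the $\varepsilon_i$ with $i\in S$.

\subsection{Allowed tuples}
A \emph{test algebra} is a finite-dimensional commutative local algebra $A=K\oplus\mathfrak m$ over a field $K\supset\F$, with maximal ideal $\mathfrak m$. For $\lambda\in A^n$ let $M_A(\lambda)$ be the Verma module over $U_n\otimes A$, with generator $v_\lambda$. If $A=K$ we write $M(\lambda)$, and $L(\lambda)$ is its simple quotient. Let $\bar\lambda\in K^n$ be the residue of $\lambda$. Then $M_A(\lambda)$ has a finite filtration with subquotients $M(\bar\lambda)$, and it is graded by generalized weights, with $v_\lambda$ in degree $\bar\lambda$. A vector is \emph{singular of weight $\lambda$} if the positive root vectors kill it and the Cartan subalgebra acts on it through $\lambda$.

For $u\in U_n$ of weight zero, define $p_u\in\F[x_1,\dots,x_n]$ by $uv_\lambda=p_u(\lambda)v_\lambda$. In the $A$-case $p_u$ is \emph{translation invariant}: it is unchanged when the same quantity is added to all variables. For an ideal $I\subset U$ we let

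$\bullet$ $H_n(I)\subset\F[x_1,\dots,x_n]$ be the ideal generated by the $p_u$ with $u\in I_n$ (and $H_n(I)=0$ for $n\le 2$),

$\bullet$ $I[\lambda]\subset A$ be the ideal generated by the values $p(\lambda)$, $p\in H_n(I)$.

\noindent A tuple $\lambda$ with entries in a field is \emph{allowed}, or \emph{$I$-allowed}, if $I[\lambda]=0$.

\begin{lemma}\label{Lbasic}
a) The ideal $I[\lambda]$ kills each singular vector of weight $\lambda$ in a $U_n\otimes A$-module annihilated by $I_n$. It equals the annihilator in $A$ of the image of $v_\lambda$ in $M_A(\lambda)/I_nM_A(\lambda)$. Over a field, $\lambda$ is allowed if and only if $I_nL(\lambda)=0$.

b) If $p\in H_k(I)$ and $i_1<\dots<i_k\le n$, then $p(x_{i_1},\dots,x_{i_k})\in H_n(I)$. Thus $I[\lambda']\subset I[\lambda]$ for any subsequence $\lambda'$ of $\lambda$.

c) In the $D$-case, $I[\lambda]$ is unchanged if $\lambda_n$ is replaced by $-\lambda_n$.
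\end{lemma}
\begin{proof}
The top degree component of $I_nM_A(\lambda)$ is $I[\lambda]v_\lambda$, which gives a). The ideal $I$ is stable under inner automorphisms of $\g(\infty)$. These induce all finite permutations of the coordinates and, in the $D$-case, the simultaneous change of sign of the $n$th and $(n+1)$st coordinates. Since $v_\lambda$ is singular for every $\g(S)$, parts b) and c) follow.
\end{proof}

\begin{theorem}[\cite{Co}, {\cite[Section 3]{HS}}]\label{THS}
Let $H_n\subset\F[x_1,\dots,x_n]$, $n\ge1$, be ideals with the property in Lemma~\ref{Lbasic}b). Then there is $\ell$ such that, for all $n\ge\ell$, the ideal $H_n$ is generated by the polynomials $p(x_{i_1},\dots,x_{i_\ell})$ with $p\in H_\ell$ and $i_1<\dots<i_\ell\le n$.
\end{theorem}

\begin{lemma}\label{Lallowed}
Let $I\ne0$. There are integers $C,\ell\ge3$ such that the following hold over every field $K\supset\F$, and for every tuple $\alpha$.

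a) An allowed tuple has fewer than $C$ distinct entries.

b) Lengthening a block of length at least $\ell$ does not affect whether a tuple is allowed.

c) Suppose that $(\alpha,\nu)$ is allowed and that $\nu'$ interlaces $\nu$, i.e., $\nu'$ is shorter by one entry and all $\nu_i-\nu'_i$ and $\nu'_i-\nu_{i+1}$ lie in $\Z_{\ge0}$. Then $(\alpha,\nu')$ is allowed.

d) In the $D$-case, suppose that $(\alpha,c,\dots,c)$ is allowed, where $2c\in\Z_{\ge0}$ and $c$ occurs $\ell$ times. Then $(\alpha,\nu)$ is allowed for every dominant $\nu$ with $c-\nu_1\in\Z_{\ge0}$.
\end{lemma}
\begin{proof}
a) Finite-dimensional modules separate the elements of $U_r$. Hence some $H_r(I)$ contains a polynomial $p\ne0$. Put $C=r(\deg p+1)$. Suppose that an allowed tuple has a subsequence of $C$ distinct entries, and cut this subsequence into $r$ consecutive pieces of size $\deg p+1$. By Lemma~\ref{Lbasic}b), $p$ vanishes on the product of the pieces, which is impossible.

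b) Take $\ell$ from Theorem~\ref{THS}. A tuple of length at least $\ell$ is allowed exactly when all its subsequences of length $\ell$ are, and lengthening the block creates no new such subsequence.

c), d) In d), first lengthen the block as much as needed. Consider the standard Levi subalgebra supported on the coordinates after $\alpha$, of type $A$ in c) and of type $D$ in d). Under it, the highest vector of the simple module generates a simple finite-dimensional module, which is killed by the nilradical of the corresponding parabolic subalgebra. The Gelfand--Tsetlin branching rules provide in this module a vector which is singular, of the required weight, for the subalgebra obtained by omitting the last coordinates. Now apply Lemma~\ref{Lbasic}a).
\end{proof}

\subsection{Deformed branching rules}
A \emph{star} $*$ in a tuple denotes a new indeterminate $y$ adjoined to $K$. Different stars are different indeterminates. The algebra $A$ is then replaced by $A\otimes_KK(y)$. We identify an ideal of $A$ with its extension, whose intersection with $A$ is the original ideal. Put
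$$s_a\cdot\lambda=(\lambda_1,\dots,\lambda_{a-1},\lambda_{a+1}-1,\lambda_a+1,\lambda_{a+2},\dots,\lambda_n).$$

\begin{lemma}\label{Lsl2}
Let $\lambda\in A^n$ and $d=\lambda_a-\lambda_{a+1}$. Put $\tau=d-\bar d$ if the residue $\bar d$ lies in $\Z_{\ge0}$, and $\tau=1$ otherwise. Then

a) $\tau I[s_a\cdot\lambda]\subset I[\lambda]$,

b) $\tau I[\lambda_1,\dots,\lambda_{a-1},*,\lambda_{a+2},\dots,\lambda_n]\subset I[\lambda]$.
\end{lemma}
\begin{proof}
Let $e,f$ be Chevalley generators for the root $\varepsilon_a-\varepsilon_{a+1}$, and let $u\in I_n$ have weight zero. All positive root vectors other than $e$ kill the vectors $f^kv_\lambda$. So $u$ acts on these vectors as a fixed polynomial in the Cartan subalgebra and in the Casimir element of this copy of $\mathfrak{sl}(2)$. Hence $uf^kv_\lambda=P(k)f^kv_\lambda$ for some $P\in A[y]$. The Casimir element takes the same value at $\lambda$ and at $s_a\cdot\lambda$, so $P(d+1)=p_u(s_a\cdot\lambda)$.

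Applying $e^kuf^k\in I_n$ to $v_\lambda$, we get $\binom dkP(k)\in I[\lambda]$. For all large $k$, the element $\binom dk$ is $\tau$ times a unit. By interpolation, all coefficients of $\tau P$ lie in $I[\lambda]$. This gives a).

The vector $f^kv_\lambda$ is singular for $\g([n]\setminus\{a+1\})$. If $u$ lies in the enveloping algebra of this subalgebra, then $P(y)$ is the value of the corresponding element of $H_{n-1}(I)$ at $(\lambda_1,\dots,\lambda_{a-1},\lambda_a-y,\lambda_{a+2},\dots,\lambda_n)$. This gives b).
\end{proof}

Applying a) in both directions, we see that a star $y$ can be moved past any entry $c$:
\begin{equation}\label{Eswap}
I[\dots,c,y,\dots]=I[\dots,y-1,c+1,\dots].
\end{equation}

Rule b) discards the entry $\lambda_{a+1}$. We need a sharper rule which discards a distant entry instead.

\begin{proposition}\label{PGT}
Let $\lambda=\mu+t$ with $\mu\in K^n$ and $t\in\mathfrak m^n$. Then
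$$(t_a-t_{a+1})\,I[\lambda']\subset I[\lambda]$$
in each of the following situations.

a) $a<b$, $\mu_j-\mu_{j+1}\in\Z_{\ge0}$ for $a\le j<b$, and
$$\lambda'=(\lambda_1,\dots,\lambda_{a-1},*,\mu_{a+1}+t_{a+2},\dots,\mu_{b-1}+t_b,\lambda_{b+1},\dots,\lambda_n).$$

b) $b\le a$, $\mu_j-\mu_{j+1}\in\Z_{\ge0}$ for $b\le j\le a$, and
$$\lambda'=(\lambda_1,\dots,\lambda_{b-1},\mu_{b+1}+t_b,\dots,\mu_a+t_{a-1},*,\lambda_{a+2},\dots,\lambda_n).$$
\end{proposition}
\begin{proof}
a) Let $\mathfrak l\supset\mathfrak l'$ be the standard Levi subalgebras with roots $\varepsilon_i-\varepsilon_j$ for $a\le i,j\le b$ and for $a<i,j\le b$, respectively. Fix $k\in\mu_a+\Z_{>0}$. Let $\nu$ be the $\mathfrak l'$-dominant tuple which agrees with $\mu$ outside $[a,b]$, has the same sum of entries as $\mu$, and satisfies
$$(\nu_{a+1},\dots,\nu_b)=(k,\mu_{a+1},\dots,\mu_{b-1}).$$

We claim that the simple $\mathfrak l$-module $L$ of highest weight $s_a\cdot\mu$ has an $\mathfrak l'$-singular vector of weight $\nu$. Consider the generalized Verma module over $\mathfrak l$ induced from the simple $\mathfrak l'$-module of highest weight $\mu$. By Pieri's rule, its $\mathfrak l'$-types $\kappa$ are given by
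$$\kappa_{a+1}\ge\mu_{a+1}\ge\kappa_{a+2}\ge\dots\ge\kappa_b\ge\mu_b.$$
In particular, $\nu$ occurs. The highest weight of each composition factor is $\mathfrak l'$-dominant and linked to $\mu$. So it is $\mu$, or $s_a\cdot\mu$, or a weight with $(a+2)$nd entry $\mu_{a+1}+1$. The last possibility violates the displayed inequalities. The finite-dimensional factor of highest weight $\mu$ does not contain $\nu$, because $k>\mu_a$. This proves the claim.

Let $N\subset M_A(s_a\cdot\lambda)$ be the $\U(\mathfrak l)\otimes A$-submodule generated by the highest vector $v$. It maps onto $L$. Consider the generalized eigenspace in $N$ of the center of $\U(\mathfrak l')$ for the central character of $\nu$. Since $\nu$ is $\mathfrak l'$-dominant, all degrees occurring in this eigenspace are $\le\nu$. Hence the vector of the claim lifts to an $\mathfrak l'$-singular vector $w\in N$ of degree $\nu$.

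The nilradical of the standard parabolic subalgebra with Levi factor $\mathfrak l$ kills $N$. So $w$ is singular for $\g([n]\setminus\{a\})$. Its weight $\lambda'(k)$ is obtained from $\lambda'$ by putting $k+t_a$ in place of the star. Since $L$ is simple, $\U(\mathfrak l)\otimes K$ takes $w$ to a unit multiple of $v$. Lemma~\ref{Lbasic}a) now gives $I[\lambda'(k)]\subset I[s_a\cdot\lambda]$. By Lemma~\ref{Lsl2}a), $(t_a-t_{a+1})I[\lambda'(k)]\subset I[\lambda]$. This holds for infinitely many $k$, and interpolation finishes the proof.

b) The proof is the mirror image of the above. One takes $\mathfrak l$ and $\mathfrak l'$ on the coordinates $[b,a+1]$ and $[b,a]$, and $(\nu_b,\dots,\nu_a)=(\mu_{b+1},\dots,\mu_a,k)$ with $k\in\mu_{a+1}-\Z_{>0}$.
\end{proof}

\section{Harish-Chandra images near dominant points}\label{Sred}

Fix an ideal $I\ne0$, and let $C,\ell$ be as in Lemma~\ref{Lallowed}. Let $K\supset\F$ be a field, let $\alpha$ be any tuple with entries in $K$, and let $\mu\in K^n$ be dominant. For $S\subset[n]$, let $\mu^S$ be obtained from $\mu$ by replacing the entries with indices in $S$ by stars. We call $S$ \emph{forbidden} if $(\alpha,\mu^S)$ is not allowed.

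By~(\ref{Eswap}), the stars of $(\alpha,\mu^S)$ can be moved next to $\alpha$. This adds to each remaining $\mu_j$ the number of elements of $S$ greater than $j$. The remaining entries still form a dominant tuple.

\subsection{Forbidden sets}
\begin{lemma}\label{Lmove}
Let $S\subset[n]\setminus\{a,a+1\}$, and suppose that $\mu$ is constant on an interval of $\ell$ indices disjoint from $S$. If the interval lies to the right of $a+1$ and $S\cup\{a\}$ is forbidden, then $S\cup\{a+1\}$ is forbidden. If the interval lies to the left of $a$, the converse implication holds.
\end{lemma}
\begin{proof}
Move all stars next to $\alpha$. Let $\nu$ and $\nu'$ be the dominant tuples that remain for $S\cup\{a\}$ and $S\cup\{a+1\}$. They differ in one entry only, which for some $j$ equals $\mu_{a+1}+j$ in $\nu$ and $\mu_a+j+1$ in $\nu'$. The interval gives a block of length $\ell$ in both.

If the block is to the right of this entry, then $\nu$ interlaces the tuple obtained from $\nu'$ by lengthening the block by one. If the block is to the left, the same holds with $\nu$ and $\nu'$ interchanged. Apply Lemma~\ref{Lallowed}b), c).
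\end{proof}

\begin{lemma}\label{Lzone}
Let $q\ge(k+1)(\ell+1)$, and suppose that $\mu$ is constant on the union of three consecutive intervals $E_-,E,E_+$, each of length $q$. Let $S$ be forbidden, with $|S|\le k$.

a) Moving an element of $S$ by one step to a vacant position, towards $E$ or inside $E$, gives a forbidden set. So does permuting $E$, and so does replacing an element of $S$ by an element of $E\setminus S$.

b) If $b\in E\setminus S$, then $(\alpha,\mu^S)$ with the entry $\mu_b$ deleted is not allowed.
\end{lemma}
\begin{proof}
Each of $E_\pm$ contains $\ell$ consecutive indices outside $S$. So the first assertion of a) follows from Lemma~\ref{Lmove}. The other two operations are compositions of one-step moves of this kind.

The same argument applies to $\mu$ with $\mu_b$ deleted. To prove b), we may therefore gather the stars lying in $E$ at the left end of $E$, in both tuples. The two tuples then differ only in the length of a block, and this length is at least $q-k-1\ge\ell$. Apply Lemma~\ref{Lallowed}b).
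\end{proof}

\subsection{Polynomials with forbidden supports}
Let $t=(t_1,\dots,t_n)$ be variables, let $A=K[t]/(t_1,\dots,t_n)^r$ with $r\ge1$ arbitrary, and put $\lambda=(\alpha,\mu+t)$. The \emph{support} of a monomial in $t$ is the set of indices of its variables, and $t_S=\prod_{j\in S}t_j$. We call $z\in K[t]$ \emph{admissible} if every monomial of $z$ has forbidden support and, in the $A$-case, $z$ is translation invariant. A polynomial is \emph{multilinear} if it has degree at most one in each variable.

\begin{proposition}\label{Pmulti}
For each $k\ge0$ there is $R_k$, depending only on $k$ and $\ell$, with the following property. If $\mu$ has a block of length $R_k$, then every admissible multilinear polynomial $z$ involving at most $k$ variables lies in $I[\lambda]$.
\end{proposition}
\begin{proof}
We argue by induction on $k$, for all $K,\alpha,\mu$ simultaneously. If $z$ has a nonzero constant term, then $(\alpha,\mu)$ is not allowed and $I[\lambda]=A$. This settles the case $k=0$, with $R_0=1$, and lets us assume that $z(0)=0$.

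Let $k\ge1$. Put $q=\max(R_{k-1},(k+1)(\ell+1))$ and $R_k=3q$, and choose $E_-,E,E_+$ as in Lemma~\ref{Lzone}. Let $X$ be the set of indices of the variables of $z$, and let $\sigma_a$ interchange $t_a$ and $t_{a+1}$.

\emph{Step 1.} We show that $\sigma_az$ is admissible and $z-\sigma_az\in I[\lambda]$ in each of the following cases:

(i) $a,a+1\in E$; here we put $b=a+1$;

(ii) $a<b=\min E$, $a\in X$, and $X\cap[a+1,b]=\emptyset$;

(iii) $a\ge b=\max E$, $a+1\in X$, and $X\cap[b,a]=\emptyset$.

Admissibility follows from Lemma~\ref{Lzone}a). Write $z-\sigma_az=(t_a-t_{a+1})z'$. Then $z'$ is multilinear and involves at most $k-1$ variables, all different from $t_a,t_{a+1}$. It is translation invariant in the $A$-case.

Consider cases (i) and (ii). If $t_S$ is a monomial of $z'$, then $S\cap[a,b]=\emptyset$ and $S\cup\{a\}$ is forbidden; in case (i) this uses Lemma~\ref{Lzone}a). Let $\lambda'$ be the tuple given by Proposition~\ref{PGT}a), applied to the entries $\mu_a,\dots,\mu_b$. Moving its star next to $\alpha$, we get
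$$I[\lambda']=I[\alpha,y,\nu+t'].$$
Here $y$ is transcendental over $K$, $t'$ is $t$ with $t_a,t_{a+1}$ omitted, and $\nu$ is dominant. The tuple $\nu$ has a block of length $q\ge R_{k-1}$, coming from $E_+$.

For $j\notin[a,b]$, the variable $t_j$ is still added to the entry $\mu_j$ in $\lambda'$. Replace by stars the entries of $\lambda'$ carrying the variables $t_j$, $j\in S$, and set the other variables to zero. The result is $(\alpha,\mu^{S\cup\{a\}})$ with $\mu_b$ deleted, and this is not allowed by Lemma~\ref{Lzone}b). Thus $z'$ is admissible for the field $K(y)$, the initial tuple $(\alpha,y)$, and $\nu$. By induction $z'\in I[\lambda']$. Proposition~\ref{PGT}a) gives $z-\sigma_az\in I[\lambda]$.

Case (iii) is the same, with Proposition~\ref{PGT}b), the set $S\cup\{a+1\}$, and the block coming from $E_-$.

\emph{Step 2.} By (i), we may permute the variables indexed by $E$. Since $|E|>k$, we can arrange that $\min E\notin X$. Then (ii) moves the largest element of $X$ to the left of $E$, step by step, to $\min E$. Repeating this, and using (iii) on the right, we may assume that $X\subset E$.

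\emph{Step 3, the $A$-case.} By (i), $z$ is congruent modulo $I[\lambda]$ to its average over all permutations of $E$. This average is a translation invariant linear combination of the elementary symmetric polynomials $e_d$, $d\ge1$, in the variables indexed by $E$. Since $\sum_{j\in E}\partial e_d/\partial t_j=(q-d+1)e_{d-1}$, the average is zero.

\emph{Step 3, the $D$-case.} Each monomial of $z$ is admissible, so we may assume that $z=t_S$ with $\emptyset\ne S\subset E$. By (i), we may also assume that $m:=\max E\in S$ and $m-1\notin S$. Let $c$ be the value of $\mu$ on $E$. Then $2c\in\Z_{\ge0}$. Put
$$\lambda'=(\alpha,\mu_1+t_1,\dots,\mu_{m-2}+t_{m-2},*).$$
Delete from $\lambda$ all entries after $\mu_m+t_m$. Apply Lemma~\ref{Lsl2}b) to the last two entries, both before and after changing the sign of the last one. By Lemma~\ref{Lbasic}b), c), this gives $(t_{m-1}\mp t_m)I[\lambda']\subset I[\lambda]$. Hence $t_mI[\lambda']\subset I[\lambda]$.

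It remains to show that $t_{S\setminus\{m\}}\in I[\lambda']$. This follows by induction, after moving the star next to $\alpha$, provided that the tuple
$$(\alpha,(\mu_1,\dots,\mu_{m-2})^{S\setminus\{m\}},*)$$
is not allowed. Suppose that it is allowed. Move its $|S|$ stars to the place just before $E_-$, and delete all entries after those coming from $E_-$. We obtain an allowed tuple $(\pi,c+|S|,\dots,c+|S|)$, where $\pi$ ends with the stars and the final block has length $q\ge\ell$. Moving the stars of $(\alpha,\mu^S)$ to the same place gives $(\pi,\nu)$, with $\nu$ dominant and $\nu_1=c+|S|$. By Lemma~\ref{Lallowed}d), this tuple is allowed. This contradicts the fact that $S$ is forbidden.
\end{proof}

\begin{proposition}\label{Ppoly}
Given $k$ and $\delta$, there is $R$, depending only on $k,\delta,\ell$, with the following property. If $\mu$ has a block of length $R$, then every admissible polynomial $z$ of degree at most $\delta$ involving at most $k$ variables lies in $I[\lambda]$.
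\end{proposition}
\begin{proof}
In the $D$-case, each monomial of $z$ is divisible by some $t_S$ with $S$ forbidden, so Proposition~\ref{Pmulti} applies.

In the $A$-case we use the classical symbolic method. Let $X$ be the set of indices of the variables of $z$. Take $R$ so large that Proposition~\ref{Pmulti} applies to $2k$ variables, and that intervals $E_-,E,E_+$ as in Lemma~\ref{Lzone} exist with $q\ge k+\delta$. Choose $E'\subset E\setminus X$ with $|E'|=\delta$.

Let $\theta$ be a new variable. Let $\Phi$ be the map, linear over $K[t_i:i\in X]$, which sends $\theta^j$, for $j\le\delta$, to the average of $t_{c_1}\cdots t_{c_j}$ over all tuples of distinct elements $c_1,\dots,c_j\in E'$. For any $i_1,\dots,i_j\in X$, not necessarily distinct, $\Phi$ sends $\prod_h(t_{i_h}-\theta)$ to the average of the products $\prod_h(t_{i_h}-t_{c_h})$.

By translation invariance, $z=\Phi(z(t_1-\theta,\dots,t_n-\theta))$. Hence $z$ lies in the ideal generated by the products $\prod_{i\in S}(t_i-t_{c_i})$, where $S\subset X$ is forbidden and the $c_i\in E'$ are distinct. These products are multilinear, and they are admissible by Lemma~\ref{Lzone}a). So they lie in $I[\lambda]$.
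\end{proof}

\subsection{Comparison of two ideals}
Let $Q_N(I)$ be the set of dominant $I$-allowed tuples in $\F^N$. These are the highest weights of the simple finite-dimensional modules killed by $I_N$. For $\mu\in\F^{N-s}$, let $\mathfrak p(s,\mu)\subset\F[x_1,\dots,x_N]$ be the prime ideal generated by the elements $x_{s+j}-\mu_j$.

\begin{proposition}\label{Pequal}
Let $0\ne I\subset J$ be ideals with $Q_N(I)=Q_N(J)$ for all large $N$. Fix $s\ge0$. Then, for all large $N$ and all dominant $\mu\in\F^{N-s}$, the ideals $H_N(I)$ and $H_N(J)$ have the same localization at $\mathfrak p(s,\mu)$.
\end{proposition}
\begin{proof}
Let $\alpha=(\alpha_1,\dots,\alpha_s)$ be indeterminates, and let $K=\F(\alpha)$. The substitution $x=(\alpha,\mu+t)$ identifies the localization of $\F[x]$ at $\mathfrak p(s,\mu)$ with that of $K[t]$ at the origin. If $(\alpha,\mu)$ is not $I$-allowed, both localized ideals are the unit ideal. Otherwise, by Lemma~\ref{Lallowed}a), $\mu$ has a block of length at least $(N-s)/C$.

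By Theorem~\ref{THS}, there are $k,\delta$ independent of $N$ such that $H_N(J)$ is generated by polynomials $p$ of degree at most $\delta$, each involving at most $k$ variables. In the $A$-case they can be taken translation invariant. By Krull's intersection theorem, it suffices to show that $p(\alpha,\mu+t)\in I[\alpha,\mu+t]$ in every $A=K[t]/(t)^r$.

For $i\le s$, put $y_i=x_i-x_N$ in the $A$-case and $y_i=x_i$ in the $D$-case. Expand $p=\sum_\gamma y^\gamma q_\gamma$ with $q_\gamma\in\F[x_{s+1},\dots,x_N]$. Each $q_\gamma$ has degree at most $\delta$ and involves at most $k+1$ variables. In the $A$-case it is translation invariant. By Proposition~\ref{Ppoly}, it is enough to check that $q_\gamma(\mu+t)$ is admissible.

Let $S$ be the support of one of its monomials. Then $q_\gamma(\mu^S)\ne0$. Since the $\alpha_i$ are independent of the stars, $p(\alpha,\mu^S)\ne0$. So $(\alpha,\mu^S)$ is not $J$-allowed. After moving the stars, this tuple takes the form $(*,\dots,*,\nu)$, where $\nu$ is dominant with entries in $\F$. The dominant specializations of this tuple are Zariski dense among all its specializations. If it were $I$-allowed, they would lie in $Q_N(I)=Q_N(J)$, and it would be $J$-allowed. Hence $S$ is forbidden.
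\end{proof}

\section{Separation of ideals at dominant points}\label{Ssep}

\subsection{Results in finite rank}
In this subsection $N$ is fixed, and scalars are extended to an algebraically closed field $K\supset\F$. We write $\chi_\lambda$ for the central character of $M(\lambda)$. A weight $\lambda$ is \emph{$\rho$-dominant} if $\langle\lambda+\rho,\beta^\vee\rangle\notin\Z_{<0}$ for all positive roots $\beta$. Let $W$ be a finite-dimensional $\g(N)$-module. We use the following three facts.

(K) Let $\nu_1,\dots,\nu_r$ be the weights of $W$, with multiplicities, and let $z\in Z_N$. The coefficients of $\prod_i(y-p_z(x+\nu_i))$, as a polynomial in $y$, define elements of $Z_N$. For any module $M$, the action of $z$ on $W\otimes M$ is a root of this polynomial, whose coefficients act on the factor $M$. See~\cite{K} and~\cite[Theorem 2.5]{BG}.

(BG1) If $\lambda$ is $\rho$-dominant, each homomorphism $M(\lambda)\to W\otimes M(\lambda)$ has the form $m\mapsto\omega m=\sum w_i\otimes u_im$ for some invariant element $\omega=\sum w_i\otimes u_i\in(W\otimes U_N)^{\g(N)}$. See~\cite[Theorem 3.5]{BG}.

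(BG2) Let $\lambda$ be $\rho$-dominant. If $B\ne0$ is a finitely generated $U_N$-bimodule with locally finite adjoint action and $B\cdot\ker\chi_\lambda=0$, then $B\otimes_{U_N}M(\lambda)\ne0$. See~\cite[Theorem 5.9]{BG}.

\begin{lemma}\label{Lcentral}
Let $\lambda\in K^N$ be $\rho$-dominant, let $\mathfrak n=\ker\chi_\lambda$, and let $\mathcal O$ be the local ring of $K[x_1,\dots,x_N]$ at $\lambda$. Let $I\subset J$ be ideals of $U$, and let $T\subset J_N$ be a finite-dimensional $\ad\g(N)$-submodule. Put
$$J'=I_N+TU_N,\qquad \bar B=J'/(I_N+\mathfrak nJ').$$
If $L(\lambda)$ is a quotient of $\bar B\otimes_{U_N}M(\lambda)$, then $H_N(I)\mathcal O\ne H_N(J)\mathcal O$.
\end{lemma}
\begin{proof}
Let $A$ be a test algebra over $K$, and let $\tilde\lambda\in A^N$ have residue $\lambda$. For a finite-dimensional module $W$, let $G$ be the part of degree $\lambda$ of the generalized $\chi_\lambda$-eigenspace in $W\otimes M_A(\tilde\lambda)$. We claim that the vectors $\omega v_{\tilde\lambda}$, $\omega\in(W\otimes U_N)^{\g(N)}$, generate $G$ over $A$. They certainly lie in $G$. The quotient $G/\mathfrak mG$ is the corresponding space for $W\otimes M(\lambda)$, and it consists of singular vectors because $\lambda$ is $\rho$-dominant. The claim follows from (BG1) and Nakayama's lemma.

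Let $u\in I_N$ have weight zero, and let $W\subset I_N$ be the adjoint submodule generated by $u$. The action map $W\otimes M_A(\tilde\lambda)\to M_A(\tilde\lambda)$ is a homomorphism, so $uv_{\tilde\lambda}$ lies in the image of $G$. The image of $\omega v_{\tilde\lambda}$ is $zv_{\tilde\lambda}$, where $z=\sum w_iu_i\in I_N\cap Z_N$. By the claim and Krull's theorem,
\begin{equation}\label{Ecentral}
H_N(I)\mathcal O\ \mbox{ is generated by the }p_z\mbox{ with }z\in I_N\cap Z_N.
\end{equation}

Now apply the claim with $A=K$ and $W=T$ to the surjections
$$T\otimes M(\lambda)\to\bar B\otimes_{U_N}M(\lambda)\to L(\lambda).$$
Some $\omega v_\lambda$ has nonzero image in $L(\lambda)$. The corresponding element $z\in J'\cap Z_N$ therefore has nonzero image in $\bar B$.

Suppose that $p_z\in H_N(I)\mathcal O$. By Chevalley's theorem, $\mathcal O$ is faithfully flat over $(Z_N)_{\mathfrak n}$. So~(\ref{Ecentral}) gives $cz\in I_N$ for some $c\in Z_N\setminus\mathfrak n$. Then $z\in I_N+\mathfrak nJ'$, a contradiction. Thus $p_z\in H_N(J)\mathcal O\setminus H_N(I)\mathcal O$.
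\end{proof}

\subsection{The separation statement}
\begin{proposition}\label{Psep}
Let $0\ne I\subsetneq J$ be ideals. There is $s\ge0$ such that, for every large $N$, the ideals $H_N(I)$ and $H_N(J)$ have different localizations at $\mathfrak p(s,\mu)$ for some dominant $\mu\in\F^{N-s}$.
\end{proposition}
\begin{proof}
Choose $u_0\in J_m\setminus I$, and let $d$ be its degree. For $N\ge m$, let $T_N$ be the $\ad\g(N)$-module generated by $u_0$. Put $T=\bigcup_NT_N$ and
$$B_N=(I_N+T_NU_N)/I_N\subset U/I,\qquad I'=\{u\in U\mid uT\subset I\}.$$
Since $UT=TU$, the set $I'$ is an ideal. We have $I\subset I'\ne U$ and $I'_NB_N=0$.

\emph{Step 1: the choice of $s$.} Let $s$ be the largest integer such that there are arbitrarily long $I'$-allowed tuples $(*,\dots,*,\mu)$ with $s$ stars and with the entries of $\mu$ in $\F$. Such tuples exist for $s=0$, by Duflo's theorem applied to the proper ideals $I'_N$. The possible values of $s$ are bounded by Lemma~\ref{Lallowed}a). By Lemma~\ref{Lbasic}b), tuples with $s$ stars exist in every large length $N$. For large $N$ we have:
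\begin{equation}\label{Edom}
\begin{array}{c}
\mbox{if $(\alpha,\mu)$ is $I'$-allowed, with $\alpha_1,\dots,\alpha_s$ algebraically independent}\\
\mbox{over $\F$ and $\mu\in\F^{N-s}$, then $\mu$ is dominant.}
\end{array}
\end{equation}
Indeed, if $\mu$ is not dominant, then Lemma~\ref{Lsl2}b) applies with $\tau=1$ to two adjacent entries of $\mu$, in the $D$-case possibly after changing the sign of the last entry. With~(\ref{Eswap}), this gives an $I'$-allowed tuple of length $N-1$ beginning with $s+1$ stars. For large $N$ this contradicts the choice of $s$.

Fix a large $N$ and a tuple $\kappa=(\alpha,\mu)$ as in~(\ref{Edom}). Extend scalars to an algebraic closure $K$ of $\F(\alpha)$.

\emph{Step 2: a central character of $B_N$.} Grade $\g(\infty)$ by assigning to each root the sum of its first $m$ coordinates. Let $\mathfrak u_-\oplus\mathfrak l\oplus\mathfrak u_+$ be the decomposition into parts of negative, zero and positive degree. The subalgebra $\mathfrak l$ preserves $T_m$. The grading takes values in $[-2d,2d]$ on the term $U^{\le d}$ of the standard filtration. By the Poincar\'e--Birkhoff--Witt theorem, $T\subset\ad(U^{\le8d})T_m$. Hence the image of $T$ in $U/I$ lies in $U^{\le8d}B_NU$.

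Only finitely many simple modules occur in the adjoint $\g(N)$-module $U^{\le8d}$. Let $W$ be their direct sum; its weights are integer tuples. The left $U_N$-module $U^{\le8d}B_N$ is a quotient of a sum of copies of $W\otimes B_N$. So every element of $Z_N$ that kills $W\otimes B_N$ lies in $I'$.

Let $\mathfrak a$ be the annihilator of $B_N$ in $Z_N$. Let $\Sigma$ be the set of weights $\lambda$ with $\chi_\lambda(\mathfrak a)=0$. We claim that $\kappa\in\Sigma+\nu$ for some weight $\nu$ of $W$. The union of the sets $\Sigma+\nu$ is closed and stable under the dot action of the Weyl group. If it misses $\kappa$, then some $p_z$, $z\in Z_N$, vanishes on it and not at $\kappa$. The nonleading coefficients of the polynomial in (K) then lie in the radical of $\mathfrak a$. So a power of $z$ kills $W\otimes B_N$ and lies in $I'$. This contradicts the fact that $\kappa$ is $I'$-allowed.

Thus $\kappa-\nu\in\Sigma$. The first $s$ entries of $\kappa-\nu$ are algebraically independent over $\F$. Its integral roots are exactly the roots involving only the last $N-s$ coordinates. Applying an element of the Weyl group of these roots, we obtain a $\rho$-dominant weight $\lambda=(\alpha',\mu')\in\Sigma$, with $\alpha'$ algebraically independent over $\F$ and $\mu'\in\F^{N-s}$.

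\emph{Step 3: conclusion.} Let $\mathfrak n=\ker\chi_\lambda\supset\mathfrak a$. The ideal $\mathfrak a$ is the annihilator of the finitely generated $Z_N$-submodule of $B_N$ generated by $T_N$. So the localization of $B_N$ at $\mathfrak n$ is nonzero. The adjoint isotypic components of $B_N$ are finitely generated over $Z_N$, and Nakayama's lemma gives $\bar B:=B_N/\mathfrak nB_N\ne0$.

By (BG2), $\bar B\otimes_{U_N}M(\lambda)\ne0$. This module is a quotient of $T_N\otimes M(\lambda)$, has central character $\chi_\lambda$, and is killed by $I'_N$. Let $L(\lambda'')$ be a simple quotient of it. Then $\lambda''$ lies in the dot orbit of $\lambda$ under the integral Weyl group, so $\lambda''=(\alpha',\mu'')$ with $\mu''\in\F^{N-s}$. By~(\ref{Edom}), $\mu''$ is dominant. Hence $\lambda''$ is $\rho$-dominant, and so $\lambda''=\lambda$. In particular, $\mu'$ is dominant.

Lemma~\ref{Lcentral} now shows that $H_N(I)$ and $H_N(J)$ generate different ideals in the local ring of $K[x]$ at $\lambda$. The point $\lambda$ lies over the prime ideal $\mathfrak p(s,\mu')$ of $\F[x]$. So their localizations at $\mathfrak p(s,\mu')$ are different.
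\end{proof}

\section{Proofs of the results of Section~\ref{Smain}}\label{Sproofs}

Propositions~\ref{Pequal} and~\ref{Psep} together give, for $\mathfrak{sl}(\infty)$ and $\mathfrak o(\infty)$:
\begin{equation}\label{Ekey}
\mbox{if $0\ne I\subset J$ and $Q_N(I)=Q_N(J)$ for all large $N$, then $I=J$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Each simple finite-dimensional $\g(n)$-module embeds in a simple finite-dimensional $\g(n+1)$-module, and hence in an integrable $\g(\infty)$-module. Finite-dimensional modules separate the elements of $U_n$, so the zero ideal is integrable. Let $I\ne0$. If $\g(\infty)$ is not finitary, then $U/I$ is an integrable module by (P1), and its annihilator is $I$.

Let $\g(\infty)=\mathfrak{sl}(\infty),\mathfrak o(\infty)$. Let $N\ge C\ell$ and $\mu\in Q_N(I)$. By Lemma~\ref{Lallowed}a), $\mu$ has a block of length $\ell$. Lengthening this block repeatedly, we obtain tuples $\mu^{(j)}\in Q_{N+j}(I)$ with $\mu^{(0)}=\mu$. Since $\mu^{(j)}$ is a subsequence of $\mu^{(j+1)}$, there are embeddings $L(\mu^{(j)})\subset L(\mu^{(j+1)})$. The direct limit is an integrable module which contains $L(\mu)$ and is killed by $I$.

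Let $J$ be the annihilator of the direct sum of these limits, over all $N\ge C\ell$ and $\mu\in Q_N(I)$. Then $J$ is integrable, $I\subset J$, and $Q_N(J)=Q_N(I)$ for $N\ge C\ell$. By~(\ref{Ekey}), $I=J$.

The statement for $\mathfrak{sp}(\infty)$ follows from the statement for $\mathfrak o(\infty)$ and (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By (P3), it suffices to prove a), c) and the chain condition for $\mathfrak{sl}(\infty)$ and $\mathfrak o(\infty)$.

a) By Theorem~\ref{T1}, $I^2=\Ann M$ for an integrable module $M$. The restriction of $M$ to $\g(n)$ is semisimple and is killed by $(I_n)^2$, so it is killed by $I_n$. Hence $I=I^2$. For any two ideals, $I\cap J=(I\cap J)^2\subset IJ\subset I\cap J$. Distributivity follows because multiplication distributes over sums.

b) Let $I$ be the union of an ascending chain of nonzero ideals $I^{(j)}$. By Theorem~\ref{THS}, the ideals $H_N(I)$ for large $N$ are generated by the images of one finite set of polynomials. So there is $j$ such that $H_N(I)=H_N(I^{(j)})$ for all large $N$. By~(\ref{Ekey}), $I=I^{(j)}$.

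Now let $\g=\g(\infty)$ be any of the three algebras, and let $I^\circ$ be the ideal generated by $[\g,I]$. For $x,y\in\g$ and $u\in I$ we have $xyu\equiv yux\equiv yxu$ modulo $I^\circ$. Since $\g=[\g,\g]$, it follows that $\g I\subset I^\circ$. By a), $\g I=\g U\cap I$, which has codimension at most one in $I$. So $I$ is generated by one element $u_0$ together with finitely many $u_1,\dots,u_r\in[\g(n),U_n]$, for some $n$.

Conjugating each generator, we may assume that $u_i\in\U(\g(S_i))$ for pairwise disjoint finite sets $S_0,\dots,S_r$. For $i\ge1$, the element $u_i$ lies in a sum of nontrivial simple $\ad\g(S_i)$-modules, and $\g(S_i)$ commutes with the other $u_j$. So the ideal generated by $u_0+\dots+u_r$ contains $u_1,\dots,u_r$. It therefore contains $u_0$, and equals $I$.

c) If a proper ideal $I$ is not prime, then $I\supset J'J''$ for some ideals $J',J''\supsetneq I$. By a), $I=J'\cap J''$. By b) and noetherian induction, each proper ideal is a finite intersection of prime ideals. In an irredundant intersection, these are exactly its minimal primes. The list of primes is given by Theorem~\ref{T1} and (P2).

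d) This follows from c), (P2), and Proposition~\ref{Psp} below.
\end{proof}

\section{Highest weight modules of $\mathfrak{sp}(\infty)$}\label{Ssp}

Here $\g(n)=\mathfrak{sp}(2n)$, with the standard Borel subalgebras and $\rho=(n,\dots,1)$. The annihilator of a Shale--Weil module does not depend on which one is chosen, and we take $\SW=\F[y_1,y_2,\dots]$. Its restriction to $\g(n)$ is a sum of copies of $\SW_n=\F[y_1,\dots,y_n]$. The module $\SW_n$ has a singular vector of weight $(-\frac12,\dots,-\frac12)$, and its character is $\prod_i(e^{\varepsilon_i/2}-e^{-\varepsilon_i/2})^{-1}$.

Let $V^Y$ have highest weight $(l_1,l_2,\dots)$. Encode the triple $(Y,v,w)$ by the sequence
$$m=(\underbrace{\infty,\dots,\infty}_w,\,l_1+v,\,l_2+v,\,\dots).$$
By the Pieri and branching rules, the simple $\g(n)$-constituents of $V^Y\otimes({\bf\Lambda}^\cdot)^{\otimes v}\otimes({\bf S}^\cdot)^{\otimes w}$ are the finite-dimensional modules $L(\kappa)$ with $\kappa_i\le m_i$ for all $i\le n$; compare~\cite{Zh} and~\cite[Section 7]{PP1}. Let $P(m,\eta)$ be the annihilator of the corresponding module in~(\ref{Elist}).

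\begin{proposition}\label{Psp}
Put $f_i=\frac13$ for $i\le w$, and $f_i=m_i-\frac\eta2$ for $i>w$. Then $P(m,\eta)=\Ann L(f)$.
\end{proposition}
\begin{proof}
Let $n>w$. For every dominant integral $\kappa$ with $\kappa_i=m_i$ for $w<i\le n$, the module~(\ref{Elist}) has a $\g(n)$-singular vector of weight $\kappa-(\frac\eta2,\dots,\frac\eta2)$. The tuple $(f_1,\dots,f_n)$ lies in the Zariski closure of these weights. So the Harish-Chandra projections of the weight zero elements of $P(m,\eta)$ vanish at $f$, and $P(m,\eta)\subset\Ann L(f)$.

Thus $\Ann L(f)$ is a nonzero prime ideal. By Theorem~\ref{T2}c), it equals some $P(m',\eta')$. Let $w'$ be the number of infinite entries of $m'$, and let $n>\max(w,w')$.

By Weyl's formula, the character of $L(\kappa)\otimes\SW_n$, multiplied by the Weyl denominator, equals
$$\det\Big(\sum_{k\in\frac12+\Z,\ |k|<\kappa_j+\rho_j}e^{k\varepsilon_i}\Big)_{1\le i,j\le n}.$$
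The coefficients of this finite sum are at most $n!$ in absolute value. So each summand of $L(\kappa)\otimes\SW_n$ with a fixed generalized central character has length bounded in terms of $n$. Each such central character is $\chi_{k-\rho}$ for half-integers $k_1\ge\dots\ge k_n>0$ with $k_i\le\kappa_i+\rho_i-\frac12$.

Let $\Sigma$ be the closed set of central characters $\chi_{k-\rho}$, where $k_1,\dots,k_{w'}$ are arbitrary, $k_{w'+1}\ge\dots\ge k_n>0$, and
$$k_i\in\tfrac{\eta'}2+\Z,\qquad k_i\le m'_i+\rho_i-\tfrac{\eta'}2\qquad\mbox{for }i>w'.$$
For either value of $\eta'$, we conclude that each element of $Z_n$ vanishing on $\Sigma$ has a power in $P(m',\eta')$. Hence the central character of $(f_1,\dots,f_n)$ belongs to $\Sigma$. This means that, up to sign, some $n-w'$ of the numbers $f_i+\rho_i$ are the entries $k_{w'+1},\dots,k_n$ of such a tuple $k$.

The first $w$ of the numbers $f_i+\rho_i$ do not lie in $\frac12\Z$. The others are positive, strictly decreasing, and lie in $\frac\eta2+\Z$. Therefore $w\le w'$, $\eta=\eta'$, and $f_i+\rho_i\le k_i$ for $w'<i\le n$. As $n$ is arbitrary, $m_i\le m_i'$ for all $i$. This gives $P(m',\eta')\subset P(m,\eta)$, which is the opposite inclusion.
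\end{proof}

\end{document}
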